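# Finite rings with no simple modules of dimension one or two are determined by their commuting graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a finite ring with identity whose simple quotients are all matrix rings of size at least 3. We prove that every ring with the same commuting graph as $S$ is obtained from $S$ by replacing a direct factor with its opposite ring. There is no restriction on the radical or the characteristic of $S$, and the second ring need not have an identity. The case $S=M_n(\mathbb F_q)$ completes the proof of a 2004 conjecture of Akbari, Ghandehari, Hadian and Mohammadian. The bound 3 cannot be lowered.

## 1. Introduction

The *commuting graph* $\Gamma(S)$ of a noncommutative semigroup or ring $S$ has the noncentral elements as vertices. Two distinct vertices are adjacent when they commute. All rings are associative.

A central question is whether $\Gamma(S)$ determines $S$. Araújo, Kinyon and Konieczny [3, Problem 8] asked for classes of finite semigroups in which it does. Solomon and Woldar [10] proved that it does for finite nonabelian simple groups, among groups. For rings, the question has centred on the following conjecture.

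**Conjecture** (Akbari, Ghandehari, Hadian and Mohammadian [2]). *Let $F$ be a finite field and $n\ge2$. If $R$ is a ring with identity and $\Gamma(R)\cong\Gamma(M_n(F))$, then $R\cong M_n(F)$.*

### Previous results

- The isomorphism problem was solved in [2] when both rings are assumed finite and semisimple.
- Abdollahi [1] proved that $|R|=|M_n(F)|$ in the setting of the conjecture.
- Mohammadian [7] proved the conjecture for $n=2$.
- Dorbidi [5] proved it for $n=2^a3^b$ with $a\ge1$.
- Dorbidi and Manaviyat [6] treated $n=3$, assuming that the centre of $R$ is a field (see [9]).
- In October 2026, H. Shahverdi and V. Shahverdi [9] proved it for every even $n$.

These results leave every odd size $n\ge5$ open.

### New results

We settle all remaining sizes as a special case of a theorem that allows an arbitrary Jacobson radical.

**Theorem 1.** *Let $S$ be a nonzero finite ring with identity such that*
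$$S/\operatorname{rad}S\cong M_{n_1}(F_1)\times\dots\times M_{n_k}(F_k),$$
*where the $F_i$ are fields and every $n_i\ge3$. Let $R$ be any ring, not necessarily with identity. Then $\Gamma(R)\cong\Gamma(S)$ if and only if*
$$R\cong \eta S\times\big((1-\eta)S\big)^{\mathrm{op}}$$
*for some central idempotent $\eta$ of $S$.*

The "if" direction is immediate, since reversing a multiplication does not change which pairs commute.

**Corollary 2.** *The Akbari–Ghandehari–Hadian–Mohammadian conjecture is true.*

**Corollary 3.** *Let $S$ be a finite product of rings $M_{n_i}(A_i)$, where $n_i\ge3$ and each $A_i$ is a nonzero finite commutative ring with identity. Every ring $R$ with $\Gamma(R)\cong\Gamma(S)$ is isomorphic to $S$.*

In particular, the multiplicative semigroups of these rings form a class of the kind requested in [3]. The next corollary shows that every finite ring with identity is encoded in a commuting graph, up to the unavoidable ambiguity.

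**Corollary 4.** *Let $A$ and $B$ be nonzero finite rings with identity, and let $n\ge3$. Then $\Gamma(M_n(A))\cong\Gamma(M_n(B))$ if and only if $A\cong A_1\times A_2$ and $B\cong A_1\times A_2^{\mathrm{op}}$ for some rings $A_1,A_2$, one of which may be zero.*

Section 6 shows that Theorem 1 fails if some $n_i$ may be 1 or 2, and that it fails for infinite rings.

### Method

An isomorphism of commuting graphs need not be close to an additive map. For example, when $n$ is prime, the subfields of $M_n(F)$ of degree $n$ over the scalars give components of the graph, and these components can be permuted arbitrarily.

We therefore use the graph isomorphism mainly to transfer a family of centralizers from $S$ to $R$ (Section 2). From this family we construct a new additive isomorphism $S/Z(S)\to R/Z(R)$ (Section 3). The fact that centralizers are subrings then determines the multiplication up to central parameters (Section 4). Finally, a count of central elements shows that these parameters cannot degenerate (Section 5).

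Section 3 adapts the idea of coordinatization by frames, due to von Neumann [8]. The shape of the formula in Proposition 11 is familiar from Brešar's work on linear commutativity preservers [4]. No results from these sources are used: the proof of Theorem 1 needs only the basic structure theory of finite rings. The case $n=2$ of Corollary 2 is quoted from [7].

## 2. A family of centralizers

In Sections 2–5, $S$ is as in Theorem 1 and $\varphi:\Gamma(S)\to\Gamma(R)$ is a graph isomorphism.

### 2.1 Matrix notation

The right module $S_S$ is a direct sum of indecomposable projective modules. By hypothesis, each isomorphism type occurs at least three times. Let $U$ be the direct sum of one module of each type, and put $A=\operatorname{End}_S(U)$. Then $S_S\cong g_1U\oplus\dots\oplus g_NU$ for idempotents $g_i\in A$ with $g_1=g_2=g_3=1$. Taking endomorphism rings, we identify
$$S=\{x\in M_N(A): x_{ij}\in g_iAg_j\text{ for all }i,j\}.$$
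We call the indices $1,2,3$ *full*. A reader interested only in the conjecture may take $A=F$, $N=n$ and all $g_i=1$.

Let $V$ be the right $A$-module of columns $v$ with $v_i\in g_iA$. Let $W$ be the left $A$-module of rows $w$ with $w_j\in Ag_j$. Thus $vw\in S$ and $wv\in A$.

Let $e_i\in V$ and $f_i\in W$ have $g_i$ in position $i$ and zeros elsewhere. Put
$$E_{ij}=e_if_j,\qquad S_{ij}=e_iAf_j,\qquad V'=\bigoplus_{i\ge2}e_iA,\qquad W'=\bigoplus_{j\ge2}Af_j.$$
Let $Z$ be the centre of $A$, embedded in $S$ by $z\mapsto\operatorname{diag}(zg_1,\dots,zg_N)$.

Each definition or statement about columns has a *transpose* about rows, obtained by passing to opposite rings. We use both versions.

For direct summands $P\le V$ and $Q\le W$, let $PQ$ be the additive span of the products $vw$ with $v\in P$ and $w\in Q$. We can write $P=\pi V$ and $Q=W\pi'$ with idempotents $\pi,\pi'\in S$, and then
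$$PQ=\pi S\pi'=\{x\in S:xV\subseteq P,\ Wx\subseteq Q\}.\tag{1}$$

Call a summand $P$ *admissible* if some $w\in W$ satisfies $wP=0$ and $wV=A$. This holds whenever $P$ has a complement containing $e_h$ for a full index $h$. A summand contained in an admissible summand is admissible. Admissible summands of $W$ are defined by transposition.

**Lemma 5.** *If $P$ and $Q$ are admissible, then $Z\cap PW=Z\cap VQ=0$, and $Z+PQ$ is the centralizer of a subset of $S$. Moreover, $Z(S)=Z$.*

*Proof.* Put $P^\perp=\{w:wP=0\}$ and $Q^\perp=\{v:Qv=0\}$. Choose $w_0\in P^\perp$, $v_0\in Q^\perp$, $v_*\in V$ and $w_*\in W$ with $w_0v_*=w_*v_0=1$.

If $z\in Z\cap PW$, then $z=w_0zv_*=0$. Similarly $Z\cap VQ=0$.

Clearly $Z+PQ$ centralizes $Q^\perp P^\perp$. Conversely, suppose that $(xv)w=v(wx)$ for all $v\in Q^\perp$ and $w\in P^\perp$. Put $z=w_0xv_*$. Taking $w=w_0$ gives $xv=vz$ for all $v\in Q^\perp$. Taking $v=v_0$ then gives $wx=zw$ for all $w\in P^\perp$.

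For $a\in A$ we have $v_0az=xv_0a=v_0za$, so $z\in Z$. Since $(1-\pi')V\subseteq Q^\perp$ and $W(1-\pi)\subseteq P^\perp$, we obtain $x-z\in\pi S\pi'=PQ$.

The case $P=Q=0$ gives $Z(S)=Z$. ∎

### 2.2 Transfer to $R$

Write $Z'=Z(R)$. If $r\in R$ is noncentral, then $r+Z'$ consists of vertices of $\Gamma(R)$. Hence $R$ is finite.

If $C$ is the centralizer of a set $B\subseteq S$, then
$$C^\varphi:=Z'\cup\varphi(C\setminus Z)$$
is the centralizer of $\varphi(B\setminus Z)$, so it is a subring of $R$. The correspondence $C\mapsto C^\varphi$ preserves inclusions, intersections and elementwise commutation.

For admissible $P$ and $Q$, define the additive group
$$Y(P,Q)=(Z+PQ)^\varphi/Z'\ \le\ R/Z'.$$
It is increasing in $P$ and in $Q$. Inside $Y$ we abbreviate $vA$ to $v$ and $Aw$ to $w$.

The commutator of $R$ induces a biadditive map $R/Z'\times R/Z'\to R$, so it makes sense to say that two subgroups of $R/Z'$ commute. By (1) and Lemma 5, admissible summands have the following properties.

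**(Y1)** If $P_1\cap P_2$ is a summand, then $Y(P_1,Q)\cap Y(P_2,Q)=Y(P_1\cap P_2,Q)$.

**(Y2)** If $Q_1P_2=0=Q_2P_1$, then $Y(P_1,Q_1)$ and $Y(P_2,Q_2)$ commute.

**Lemma 6.** *We have $|Z'|=|Z|$, $|R|=|S|$ and $|Y(P,Q)|=|PQ|$.*

*Proof.* Put $\tau=|Z|/|Z'|$ and $\alpha=|A|$. Counting vertices gives
$$|Y(P,Q)|=1+\tau(|PQ|-1).$$
Applied to $Y(e_1,f_1)$, this shows that $\tau(\alpha-1)$ is a positive integer.

Let $P=e_1A\oplus e_2A$. The groups $Y(P,f_1)$ and $Y(P,f_2)$ intersect trivially, and both have order
$$M=1+\tau(\alpha^2-1)>\alpha.$$
Therefore $M^2$ divides
$$|Y(P,Af_1\oplus Af_2)|=1+(M-1)(\alpha^2+1)=M(\alpha^2+1)-\alpha^2.$$
It follows that $\alpha^2=Mt$ for an integer $t\equiv1\pmod M$. Since $M>\alpha$, we have $1\le t<M$. Thus $t=1$ and $\tau=1$. All three assertions follow. ∎

Combining Lemma 6 with (Y1) gives a third property.

**(Y3)** If $P_1\oplus P_2$ is admissible, then $Y(P_1\oplus P_2,Q)=Y(P_1,Q)\oplus Y(P_2,Q)$.

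## 3. Recovering the addition

### 3.1 Coordinates

**Lemma 7.** *For each admissible $Q$ there are a left $A$-module structure on $Y(e_1,Q)$ and a biadditive map*
$$V\times Y(e_1,Q)\to R/Z',\qquad(v,y)\mapsto v\cdot y,$$
*with the following properties.*

*(a) $e_1\cdot y=y$ and $(va)\cdot y=v\cdot(ay)$.*

*(b) $e_i\cdot Y(e_1,Q)=Y(e_i,Q)$ for all $i$. If $i$ is full, then $y\mapsto e_i\cdot y$ is injective.*

*(c) If $v\in e_1+V'$, then $v\cdot Y(e_1,Q)=Y(v,Q)$, and $v\cdot y$ is the only element of $Y(v,Q)$ in $y+Y(V',Q)$.*

*(d) If $Q_1\subseteq Q$ are admissible, then both operations for $Q_1$ are restrictions of those for $Q$.*

*Proof.* We omit $Q$ from the notation and put $V''=\bigoplus_{i\ge3}e_iA$.

Suppose that $v,v'\in e_1+V'$ differ only in coordinate $i\ge2$. Then $vA\oplus e_iA=v'A\oplus e_iA$ is admissible, so (Y3) gives $Y(v)+Y(V')=Y(v')+Y(V')$. Changing one coordinate at a time and using (Y1), we obtain
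$$Y(v)\oplus Y(V')=Y(e_1)\oplus Y(V')\qquad(v\in e_1+V').$$
So for each $u\in V'$ there is a unique additive map $L(u):Y(e_1)\to Y(V')$ with
$$Y(e_1+u)=\{y+L(u)y:y\in Y(e_1)\}.$$
By (Y3), $L(u)$ takes values in $Y(e_i)$ if $u\in e_iA$, and in $Y(V'')$ if $u\in V''$.

For $i\ge2$, the kernel of $L(e_i)$ is
$$Y(e_1)\cap Y(e_1+e_i)=Y(e_1(1-g_i)A).$$
Its image therefore has order $|Q|/|(1-g_i)Q|=|g_iQ|=|Y(e_i)|$. Thus $L(e_i)$ maps onto $Y(e_i)$, and does so bijectively for $i=2,3$.

For $u'\in V''$ we have $V'=(e_2+u')A\oplus V''$. Hence $Y(e_2+u')$ is likewise the graph of an additive map $L_2(u'):Y(e_2)\to Y(V'')$. Note that $L(0)=0$ and $L_2(0)=0$.

Let $u,u'\in V''$ and $a\in A$. The vector $v=e_1+u+(e_2+u')a$ lies in both of the admissible summands
$$(e_1+e_2a)A\oplus V''\qquad\text{and}\qquad(e_1+u)A\oplus(e_2+u')A.$$
Consider the element of $Y(v)$ whose $Y(e_1)$-component is $y$. By (Y3) for the first summand, its $Y(e_2)$-component is $L(e_2a)y$. By (Y3) for the second, its $Y(V'')$-component is then $L(u)y+L_2(u')L(e_2a)y$. Thus
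$$L(e_2a+u+u'a)=L(e_2a)+L(u)+L_2(u')L(e_2a).\tag{2}$$
Taking $u'=0$ gives $L(e_2a+u)=L(e_2a)+L(u)$. So (2) reduces to
$$L(u+u'a)=L(u)+L_2(u')L(e_2a).\tag{3}$$

Define $ay$ by $L(e_2)(ay)=L(e_2a)y$. Equation (3) with $u=0$ gives $L(u'a)=L_2(u')L(e_2a)$, and hence $L(u'a)y=L(u')(ay)$. Equation (3) with $a=1$ now shows that $L$ is additive on $V''$.

Apply these two facts to multiples of $e_3$. Since $L(e_3)$ is injective, they give $(a+b)y=ay+by$ and $(ab)y=a(by)$. So $Y(e_1)$ is a left $A$-module. It follows that $L$ is additive on all of $V'$, and that $L(ua)y=L(u)(ay)$ for all $u\in V'$.

Define
$$(e_1a+u)\cdot y=ay+L(u)y\qquad(a\in A,\ u\in V').$$
Then (a)–(c) hold. Part (d) follows from the uniqueness of the maps $L(u)$, in terms of which both operations were defined. ∎

By transposition, each $Y(P,f_1)$ is a right $A$-module with an operation $(y,w)\mapsto y\cdot w$. In particular,
$$X:=Y(e_1,f_1)$$
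is both a left and a right $A$-module, of order $|A|$.

**Lemma 8.** *The group $X$ is an $A$-bimodule. There is an additive map*
$$\theta:T:=V\otimes_AX\otimes_AW\longrightarrow R/Z'$$
*such that:*

*(a) $\theta(e_1\otimes x\otimes f_1)=x$ for $x\in X$;*

*(b) $\theta(V'\otimes X\otimes W')=Y(V',W')$;*

*(c) $\theta(v\otimes X\otimes w)=Y(v,w)$ for $v\in e_1+V'$ and $w\in f_1+W'$.*

*Proof.* Let $w=f_1+bf_j$ with $j\ge2$. By Lemma 7(d), left multiplication by $a\in A$ on $Y(e_1,Af_1\oplus Af_j)$ preserves $X$, $Y(e_1,f_j)$ and $Y(e_1,w)$. The last group is the graph of $x\mapsto x\cdot(bf_j)$, so this map commutes with $a$. By additivity,
$$a(x\cdot w')=(ax)\cdot w'\qquad(w'\in W').\tag{4}$$
In particular,
$$(a(xb))\cdot f_2=a(x\cdot bf_2)=((ax)b)\cdot f_2.$$
Since $x\mapsto x\cdot f_2$ is injective, $X$ is a bimodule.

For $b\in A$ and $w'\in W'$, define
$$\theta\big(v\otimes x\otimes(bf_1+w')\big)=v\cdot(xb)+v\cdot(x\cdot w').$$
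The first term uses $Q=Af_1$ and the second uses $Q=W'$. The expression is additive in each variable. It is balanced by Lemma 7(a), its transpose, (4) and the bimodule law. So $\theta$ is well defined. Part (a) is clear, and (b) follows from Lemma 7(b), its transpose and (Y3).

For (c), it suffices by Lemma 7(c) and its transpose to prove
$$\theta(v\otimes x\otimes w)=(v\cdot x)\cdot w,$$
where the last operation uses $P=vA$. Both sides are additive in $w$, and every element of $f_1+W'$ is an integer combination of rows $f_1+bf_j$ with $j\ge2$. So we may assume that $w$ is such a row.

Working in $Y(e_1,Af_1\oplus Af_j)$ and using Lemma 7(d), we see that the left side equals $v\cdot(x\cdot w)$. It therefore lies in $Y(v,w)$. It also lies in $v\cdot x+Y(v,W')$. By the transpose of Lemma 7(c), it equals $(v\cdot x)\cdot w$. ∎

We need a version of (c) for more summands. Call $P\le V$ *small* if, for $h=2$ or $h=3$, the sum $P+e_1A+e_hA$ is direct and is a summand of $V$. Call $P$ *good* if it is admissible and is a sum of submodules that are either small or of the form $vA$ with $v\in e_1+V'$.

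The following submodules are good:

- $e_iA$ for every $i$;
- $(e_i+e_1a)A$ for $i\ge2$ and $a\in Ag_i$;
- $(e_h+e_id)A$ for $h$ full, $i\ne h$ and $d\in A$;
- every admissible sum of these.

Indeed, each module in the first three items is either generated by an element of $e_1+V'$ or is small.

**Lemma 9.** *If $P$ and $Q$ are good, then $\theta(P\otimes X\otimes Q)\subseteq Y(P,Q)$.*

*Proof.* Fix an admissible $Q$ for which the inclusion holds whenever $P=vA$ with $v\in e_1+V'$. An admissible $P$ that meets $e_1+V'$ is generated by its intersection with $e_1+V'$, so the inclusion holds for such $P$.

A small $P$ is the intersection of two such summands, namely $P\oplus e_1A$ and $P\oplus(e_1+e_h)A$. By (Y1), the inclusion holds for small $P$. By taking sums, it holds for all good $P$.

By Lemma 8(c), this argument applies to $Q=Aw$ with $w\in f_1+W'$. Now fix a good $P$ and apply the transposed argument. ∎

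### 3.2 The kernel of $\theta$

For $s,t\in T$, let $\langle s,t\rangle\in R$ be the commutator of representatives of $\theta(s)$ and $\theta(t)$.

**Proposition 10.** *There is a bimodule isomorphism $X\cong A$ such that, under the resulting identification $T=V\otimes_AW=S$:*

*(a) $\theta:S\to R/Z'$ is surjective with kernel $Z$;*

*(b) $\theta(PQ)=Y(P,Q)$ for all good $P,Q$;*

*(c) the map $x\mapsto\langle E_{11},x\rangle$ is injective on $V'f_1\oplus e_1W'$.*

*Proof.* We omit tensor signs. Put $\xi=\varphi(E_{11})+Z'\in X$ and $D(t)=\langle e_1\xi f_1,t\rangle$. Decompose
$$T=e_1Xf_1\oplus\Omega\oplus T',\qquad\Omega=V'Xf_1\oplus e_1XW',\qquad T'=V'XW'.$$
Since $E_{11}$ centralizes $Z+S_{11}$ and $Z+V'W'$, the map $D$ vanishes on $e_1Xf_1$ and on $T'$.

*Step 1: $\xi$ freely generates $X$ on each side.*

Suppose that $u\in V'$ and $\theta(u\xi f_1)=0$. Then
$$\xi=\theta((e_1+u)\xi f_1)\in Y(e_1+u,f_1).$$
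Hence $E_{11}\in Z+(e_1+u)Af_1$, which forces $u=0$. Similarly, if $u'\in W'$ and $\theta(e_1\xi u')=0$, then $u'=0$.

Taking $u=e_2a$ and $u'=af_2$ shows that $a\mapsto a\xi$ and $a\mapsto\xi a$ are injective. They are bijections $A\to X$ because $|X|=|A|$.

*Step 2: $D$ is injective on $\Omega$.*

By Step 1, every element of $\Omega$ has the form $u\xi f_1+e_1\xi u'$ with $u\in V'$ and $u'\in W'$. Suppose that $D$ kills this element. Put $v=e_1+u$ and $w=f_1+u'$. Then $D(v\xi w)=0$, so
$$\theta(v\xi w)\in\big((Z+vAw)\cap C_S(E_{11})\big)^\varphi/Z'.$$
If $vaw$ commutes with $E_{11}$, then $au'=0$, so $vaw=vaf_1$. Therefore $\theta(v\xi w)\in Y(v,f_1)$. By Lemma 9 and (Y1),
$$\theta(v\xi u')=\theta(v\xi w)-\theta(v\xi f_1)\in Y(v,W')\cap Y(v,f_1)=0.$$
Consequently
$$\theta(e_1\xi u')=-\theta(u\xi u')\in Y(e_1,W')\cap Y(V',W')=0.$$
Step 1 gives $u'=0$. The transposed argument gives $u=0$.

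*Step 3: a commutator identity.*

For $x,y\in X$, $v\in V'$ and $w,w'\in W'$, we claim that
$$\langle e_1xw,\ vyw'\rangle=\langle e_1xf_1,\ e_1(wv)yw'\rangle.\tag{5}$$
The kernel of $f_1+w:V\to A$ is the good summand $\sum_{i\ge2}(e_i-e_1w_i)A$, and it contains $v-e_1(wv)$. By Lemma 9 and (Y2),
$$\big\langle e_1x(f_1+w),\ (v-e_1(wv))yw'\big\rangle=0.$$
In the expansion, the terms $\langle e_1xf_1,vyw'\rangle$ and $\langle e_1xw,e_1(wv)yw'\rangle$ vanish by (Y2). This proves (5).

For $z\in A$ and $w\in W'$, apply (5) to $\langle e_1\xi zf_2,e_2\xi w\rangle$ in two ways, reading $\xi zf_2$ as $(\xi z)f_2$ and as $\xi(zf_2)$. This gives
$$\langle e_1\xi zf_1,\ e_1\xi w\rangle=D(e_1z\xi w).\tag{6}$$

*Step 4: the kernel.*

Let $k\in\ker\theta$. Since $D(k)=0$, Step 2 shows that $k=e_1\xi zf_1+k'$ with $z\in A$ and $k'\in T'$.

For $w\in W'$, let $wk'\in X\otimes W'$ be the contraction of $w$ with the first tensor factor of $k'$. By (5) and (6),
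$$0=\langle e_1\xi w,k\rangle=D\big(e_1(wk'-z\xi w)\big).$$
By Step 2, $wk'=z\xi w$ for all $w\in W'$. Taking $w=f_i$, and then comparing $w=f_2$ with $w=af_2$, we obtain
$$k'=\sum_{i\ge2}e_iz\xi f_i,\qquad az\xi=z\xi a\quad(a\in A).\tag{7}$$

Now $E_{11}\in Z+V'W'$, so $\xi\in Y(V',W')=\theta(T')$. Thus some element of $\ker\theta$ has $z=1$, and (7) gives $a\xi=\xi a$ for all $a$. Hence $a\mapsto a\xi$ is a bimodule isomorphism $A\to X$. We use it to identify $T$ with $S$.

For a general $k\in\ker\theta$, (7) now says that $z$ is central and that $k$ is the scalar $z$. So $\ker\theta\subseteq Z$. Since $|R/Z'|=|S/Z|$, part (a) follows.

Since $\theta$ is injective on $PQ$, part (b) follows from Lemmas 6 and 9. Part (c) is Step 2. ∎

## 4. Recovering the multiplication

Consider the additive group
$$H=\{r=(\hat r,\bar r)\in R\times S:\ \hat r+Z'=\theta(\bar r)\}.$$
Both projections are surjective. Put
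$$H_{ij}=\{r\in H:\bar r\in S_{ij}\},\qquad H_0=Z'\times\{0\}.$$
The *entry* of $r\in H_{ij}$ means the $(i,j)$ entry of $\bar r$. Since $H/H_0\cong\bigoplus S_{ij}$, additive maps on the groups $H_{ij}$ that agree on $H_0$ extend uniquely to $H$.

Let $r\in H_{ij}$ and $s\in H_{kl}$. The summands $P=e_iA+e_kA$ and $Q=Af_j+Af_l$ are good, and $\hat r,\hat s$ lie in the subring $(Z+PQ)^\varphi$. By Proposition 10, there is a unique matrix $m(r,s)\in PQ$ with
$$\theta(m(r,s))=\hat r\hat s+Z'.\tag{8}$$
If $r\in H_0$, uniqueness shows that $m(r,s)$ lies in $S_{kl}$ and does not depend on $(i,j)$. The corresponding statement holds if $s\in H_0$. Hence $m$ extends to a biadditive map $H\times H\to S$ satisfying (8).

This map has the following property, together with its transpose.

**(L)** *If $P$ is good, $Q=Af_j+Af_l$ and $\bar r,\bar s\in PQ$, then $m(r,s)\in PQ$.*

Indeed, $m(r,s)\in Z+PQ$ by Proposition 10 and the subring property. Also $m(r,s)\in VQ$ by construction, and $Z\cap VQ=0$.

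**Proposition 11.** *There are $\lambda,\lambda'\in Z$ and an additive map $\mu:H\to Z$ such that*
$$m(r,s)=\lambda\bar r\bar s+\lambda'\bar s\bar r+\mu(r)\bar s+\mu(s)\bar r\qquad(r,s\in H).\tag{9}$$
*Moreover, $\mu(0,z)=-(\lambda+\lambda')z$ for $z\in Z$.*

*Proof.*

*Step 1: linearity in rows and columns.*

Fix $s\in H_{kl}$ and an index $j$. Let $h,i,k$ be distinct with $h$ full, and let $d\in g_iA$. Take $r\in H_{hj}$ with entry $a$ and $r'\in H_{ij}$ with entry $da$. Apply (L) to $r+r'$ and $s$, with $P=(e_h+e_id)A\oplus e_kA$. Since row $i$ of $m(r,s)$ and row $h$ of $m(r',s)$ vanish, we get
$$\operatorname{row}_i m(r',s)=d\,\operatorname{row}_h m(r,s).\tag{10}$$

There are at least two full indices other than $k$, so we may first take $i$ full. With $d=1$, (10) shows that $\operatorname{row}_h m(r,s)$ depends only on $a$. Call it $\Phi(a)$. With $d$ arbitrary, (10) then shows that $\Phi:Ag_j\to W$ is left $A$-linear, so $\Phi(a)=a\Phi(g_j)$.

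Now take $i$ arbitrary and $d=g_i$. It follows that, for every $i\ne k$ and every $r\in H_{ij}$ with entry $a$, row $i$ of $m(r,s)$ is $a\Phi(g_j)$.

Let $F_s\in S$ have the row $\Phi(g_j)$ as its $j$th row, for each $j$. The transposed argument gives a matrix $G_s\in S$. For all $r\in H$,
$$m(r,s)\text{ agrees with }\bar rF_s\text{ outside row }k,\text{ and with }G_s\bar r\text{ outside column }l.\tag{11}$$
Property (L) is symmetric in the two arguments. So for $r\in H_{ij}$ there are also $F'_r,G'_r\in S$ such that, for all $s\in H$,
$$m(r,s)\text{ agrees with }\bar sF'_r\text{ outside row }i,\text{ and with }G'_r\bar s\text{ outside column }j.\tag{12}$$

*Step 2: distinct rows and distinct columns.*

Let $r\in H_{ij}$ and $s\in H_{kl}$ have entries $a$ and $b$, where $i\ne k$ and $j\ne l$. We compute the four possibly nonzero entries of $m(r,s)$.

By (11), the $(i,j)$ entry is
$$a(F_s)_{jj}=(G_s)_{ii}a.$$
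Let $i\ne k$ and $j\ne l$ range over full indices. Taking $a=1$, and then $a$ arbitrary, shows that all these diagonal entries equal one central element $\mu(s)$. Next keep $i$ full and let $j\ne l$ be arbitrary. This gives $(F_s)_{jj}=\mu(s)g_j$. So the $(i,j)$ entry is $\mu(s)a$ in all cases.

The map $\mu$ is additive on each $H_{kl}$. Its definitions on $H_{kl}$ and $H_{k'l'}$ agree on $H_0$, because we can choose full indices $i\notin\{k,k'\}$ and $j\notin\{l,l'\}$. Thus $\mu$ extends additively to $H$. In the same way, (12) shows that the $(k,l)$ entry is $\nu(r)b$ for an additive map $\nu:H\to Z$.

By (11) and (12), the $(i,l)$ entry is
$$a(F_s)_{jl}=(G'_r)_{ik}b.$$
For each pair $(j,k)$, choose a full index $l_0\ne j$ and an element $s_0\in H_{kl_0}$ with entry $g_k$. Put $p_{jk}=(F_{s_0})_{jl_0}g_k$. The displayed equation for $s_0$ gives $(G'_r)_{ik}=ap_{jk}$. So the $(i,l)$ entry is always $ap_{jk}b$. Interchanging the roles of the two arguments, the $(k,j)$ entry is $bq_{li}a$, where $q_{li}\in g_lAg_i$ depends only on $(l,i)$.

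We have found $p,q\in S$ such that the biadditive map
$$\Delta(r,s)=m(r,s)-\bar rp\bar s-\bar sq\bar r-\nu(r)\bar s-\mu(s)\bar r$$
vanishes on $H_{ij}\times H_{kl}$ whenever $i\ne k$ and $j\ne l$.

*Step 3: $\Delta$ vanishes identically.*

By (1), $\Delta$ also satisfies (L) and its transpose.

Let $r\in H_{ij}$ and $s\in H_{il}$ with $j\ne l$. Choose distinct full indices $h,h'$ different from $i$. Choose $r'\in H_{hj}$ and $s'\in H_{h'l}$ with the same entries as $r$ and $s$, respectively. By Step 2,
$$\Delta(r,s)=\Delta(r+r',s+s').$$
The columns of the left side lie in $e_iA$. By (L), those of the right side lie in $(e_h+e_i)A\oplus(e_{h'}+e_i)A$. These two submodules intersect trivially, so $\Delta(r,s)=0$.

The transposed argument handles the case $i\ne k$, $j=l$. Once that case is known, the argument just given also works for $i=k$, $j=l$. Hence $\Delta=0$.

*Step 4: the parameters.*

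Take $r=(0,1)\in H$. By (8), $m(r,s)\in Z$ for every $s$. Thus
$$(p+\nu(r))y+yq\in Z\qquad(y\in S).$$
For $y\in S_{kl}$, this matrix has $(h,h)$ entry zero for a full index $h\notin\{k,l\}$, so it is zero. By additivity it is zero for all $y$. Taking $y=1$ gives $p+\nu(r)=-q$, and then $qy=yq$ for all $y$. So $p$ and $q$ lie in $Z$. Call them $\lambda$ and $\lambda'$.

Next let $r\in H_{ij}$, and choose $s$ with $\bar s=E_{hh}$ for a full index $h\notin\{i,j\}$. By (Y2), $\hat r$ and $\hat s$ commute. Hence
$$m(r,s)-m(s,r)=(\nu(r)-\mu(r))E_{hh}+(\mu(s)-\nu(s))\bar r$$
lies in $Z$. It has a zero row of full index, so it is zero. Therefore $\nu=\mu$, and (9) holds.

Finally, take $r=(0,z)$ and $\bar s=E_{12}$. Then $m(r,s)\in Z$, so its $(1,2)$ entry $(\lambda+\lambda')z+\mu(0,z)$ is zero. ∎

Define a biadditive product on $H$ by
$$rs=(\hat r\hat s,\ m(r,s)).$$
The projection $r\mapsto\hat r$ preserves products and has kernel $\{0\}\times Z$.

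**Lemma 12.** *We have $\lambda\lambda'=0$, and $\mu(rs)=\mu(r)\mu(s)$ for all $r,s\in H$.*

*Proof.* Put $\delta(r,s)=\mu(rs)-\mu(r)\mu(s)$. Since $R$ is associative, the second coordinate of $(rs)t-r(st)$ lies in $Z$. Expanding it by (9) gives
$$\lambda\lambda'\,[\bar s,[\bar r,\bar t\,]]+\delta(r,s)\bar t-\delta(s,t)\bar r\in Z.$$
Choose $\bar r=E_{12}$, $\bar s=E_{11}$ and $\bar t=E_{23}$. The $(1,3)$ entry gives $\lambda\lambda'=0$.

Now let $r\in H_{ij}$ and let $s$ be arbitrary. Choose $\bar t=E_{1h}$ with $h\in\{2,3\}$ and $(1,h)\ne(i,j)$. The $(1,h)$ entry gives $\delta(r,s)=0$. By additivity, $\delta=0$. ∎

## 5. Proof of Theorem 1

Put
$$c=\lambda-\lambda',\qquad\kappa=\lambda+\lambda',\qquad K=\{z\in Z:cz=0\}.$$
By Lemma 12, $\kappa^2=c^2$. The same lemma shows that $J=\ker\mu$ is an ideal of $H$ containing all commutators. By (9),
$$\overline{[r,s]}=c[\bar r,\bar s].\tag{13}$$

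The main remaining point is that $c$ is a unit. We prove this by estimating the kernel and the image of the additive map
$$\rho:Z'\to Z,\qquad\rho(t)=\mu(t,0).$$

**The kernel of $\rho$ has at least $|K|^4$ elements.** Let
$$x\in KE_{12}+KE_{13}+KE_{21}+KE_{31},$$
and choose $r,s\in H$ with $\bar r=E_{11}$ and $\bar s=x$. By (13), $[r,s]=(\langle E_{11},x\rangle,0)$. This element lies in $J\cap H_0$, so $\langle E_{11},x\rangle\in\ker\rho$. By Proposition 10(c), different choices of $x$ give different elements.

**The image of $\rho$ contains $c^3Z$.** Let $\bar J=\{\bar r:r\in J\}$, an additive subgroup of $S$. By (13), it contains $c[x,y]$ for all $x,y\in S$. In particular, it contains $cS_{ij}$ for $i\ne j$, because $x=[E_{ii},x]$ for $x\in S_{ij}$.

Let $i\ne j$, $x\in S_{ij}$ and $y\in S_{ji}$. Choose $r\in J$ with $\bar r=cx$, and $s\in H$ with $\bar s=y$. Since $rs\in J$, formula (9) gives
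$$c\lambda xy+c\lambda'yx+c\mu(s)x\in\bar J.$$
Subtracting $c\mu(s)x\in cS_{ij}$ and adding $c[\lambda'x,y]$, we obtain $c\kappa xy\in\bar J$.

Given $i$ and $z\in Z$, take a full index $j\ne i$, and put $x=zE_{ij}$ and $y=E_{ji}$. Then $c\kappa zE_{ii}\in\bar J$. Summing over $i$ shows that the scalar $c\kappa z$ lies in $\bar J$.

So $(t,c\kappa z)\in J$ for some $t\in R$, and $t\in Z'$ because $\theta(c\kappa z)=0$. By Proposition 11,
$$\rho(t)=-\mu(0,c\kappa z)=c\kappa^2z=c^3z.$$

**The element $c$ is a unit.** Multiplication by $c$ on $Z$ has kernel $K$, so $|c^3Z|\ge|Z|/|K|^3$. By Lemma 6,
$$|Z|=|Z'|=|\ker\rho|\,|\operatorname{im}\rho|\ \ge\ |K|^4\cdot\frac{|Z|}{|K|^3}=|K|\,|Z|.$$
Hence $K=0$, and $c$ is a unit of the finite ring $Z$. It follows that $\kappa$ is a unit, and that $\rho$ is surjective and therefore bijective.

**The isomorphism.** Since $\mu(0,z)=-\kappa z$ and $\kappa$ is a unit, we have $H=J\oplus(\{0\}\times Z)$. Thus $r\mapsto\hat r$ is an isomorphism $J\to R$.

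Since $\ker\rho=0$, the map $r\mapsto\bar r$ is injective on $J$. It is a bijection $J\to S$ because $|J|=|R|=|S|$. We can therefore define an additive bijection
$$\psi:R\to S,\qquad\psi(\hat r)=\kappa\bar r\quad(r\in J).$$

Put $\eta=\lambda\kappa^{-1}$. Then $1-\eta=\lambda'\kappa^{-1}$, so $\eta$ is a central idempotent by Lemma 12. Since $\mu$ vanishes on $J$, formula (9) becomes
$$\psi(ab)=\eta\,\psi(a)\psi(b)+(1-\eta)\,\psi(b)\psi(a)\qquad(a,b\in R).$$
Hence $R\cong\eta S\times((1-\eta)S)^{\mathrm{op}}$. ∎

## 6. Consequences and sharpness

*Proof of Corollary 3.* The ring $S$ satisfies the hypothesis of Theorem 1. Every direct factor of $S$ is a product of matrix rings over commutative rings, so it is isomorphic to its opposite by transposition. ∎

*Proof of Corollary 2.* For $n\ge3$, apply Corollary 3. For $n=2$, the statement is Mohammadian's theorem [7]. ∎

*Proof of Corollary 4.* Direct decompositions of $M_n(A)$ come from those of $A$, and $M_n(A_2)^{\mathrm{op}}\cong M_n(A_2^{\mathrm{op}})$. By Theorem 1, the graphs are therefore isomorphic exactly when $M_n(B)\cong M_n(A_1\times A_2^{\mathrm{op}})$ for some decomposition $A\cong A_1\times A_2$.

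It remains to note that $M_n(B)$ and $n$ determine the finite ring $B$. Indeed, $B$ is the endomorphism ring of a right $M_n(B)$-module whose $n$th direct power is the regular module. Such a module is unique up to isomorphism by the Krull–Schmidt theorem. ∎

The following examples show that the hypotheses on $S$ cannot be dropped. In each pair the centres are not isomorphic, so the conclusion of Theorem 1 fails.

**Quotients of size 1.** The rings $M_3(\mathbb F_2)\times\mathbb F_4$ and $M_3(\mathbb F_2)\times\mathbb F_2\times\mathbb F_2$ have isomorphic commuting graphs. Any bijection between the commutative factors gives an isomorphism.

**Quotients of size 2.** For every prime $p$,
$$\Gamma\big(M_2(\mathbb Z/p^2\mathbb Z)\big)\cong\Gamma\big(M_2(\mathbb F_p[t]/(t^2))\big).$$
To see this, let $A$ be either coefficient ring, with maximal ideal $\pi A$. Identify matrices modulo scalars with $A^3$ by
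$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto(a-d,b,c).$$
Two matrices commute exactly when all $2\times2$ minors of the corresponding pair of vectors vanish.

Thus all vectors in $\pi A^3\cong\mathbb F_p^3$ commute with one another, and a vector $x\notin\pi A^3$ commutes exactly with $Ax$. Each such module $Ax$ consists of its $p^2-p$ generators and the line $A\pi x$ of $\pi A^3$. Each line arises from exactly $p^2$ such modules, and each vector represents $p^2$ matrices. This description of the graph depends only on $p$.

**Infinite rings.** For $n\ge2$ we have $\Gamma(M_n(\mathbb Z))\cong\Gamma(M_n(\mathbb Q))$. Partition the noncentral rational matrices into classes with equal centralizers. Commutation depends only on the classes. Each class is countably infinite, and it contains infinitely many integer matrices because it is closed under nonzero scalar multiples. Choosing a bijection from each class onto its set of integer matrices gives the isomorphism.
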